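\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\opt}[1]{\mathrm{OPT}(#1)}
\newcommand{\cov}[1]{\mathrm{cov}(#1)}
\newcommand{\LP}{\mathrm{LP}_\gamma}

\title{\bf A Short Proof for Weighted Tree Augmentation\\ with Bounded Costs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the Weighted Tree Augmentation Problem (WTAP) one buys a cheapest set of links that makes a given tree $2$-edge connected. Adjiashvili showed that if all costs lie in $[1,M]$ for a constant $M$, then his bundle LP can be rounded in polynomial time within a factor $\delta+\epsilon$, where $\delta\approx 1.964$. For unit costs he obtained $\frac53+\epsilon$.

We prove both results by one short argument, which gives $\frac53+\epsilon$ for every constant $M$, relative to the same LP. The new step is to direct each bundle either towards the root or away from it. A link between two oppositely directed bundles then follows a directed path, and a minimum-cost circulation can round it without paying for it twice. Apart from linear programming and shortest paths, the proof uses only the integrality of circulations.
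\end{abstract}

\section{Introduction}

An instance of the Weighted Tree Augmentation Problem (WTAP) consists of a tree $G=(V,E)$ on $n$ nodes, a set $L$ of node pairs called \emph{links}, and costs $c\in\mathbb{R}^L_{\ge0}$. A solution is a set of links whose addition makes $G$ $2$-edge connected, and the goal is to find a cheapest one. The unit-cost case is known as TAP. We assume that a solution exists.

The main theorem of Adjiashvili~\cite{A} gives, for fixed $M$ and $\epsilon$, an LP-based $(\delta+\epsilon)$-approximation for costs in $[1,M]$, where $\delta=8(23+3\sqrt5)/121\approx1.96418$. We give a simpler proof, which also yields a better constant.

\begin{theorem}\label{thm:main}
Fix $M\ge1$ and $\epsilon>0$, and let $\gamma=\lceil 27M/\epsilon^2\rceil$. For WTAP instances with $c\in[1,M]^L$, a deterministic polynomial-time algorithm finds a solution of cost at most $\frac53+\epsilon$ times the optimal value of the bundle relaxation $\LP$.
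\end{theorem}

As $\frac53<\delta$, this contains \cite[Theorem~1]{A}. The case $M=1$ is \cite[Theorem~2]{A}, for which that paper needs a separate rounding procedure.

We recall the relaxation from~\cite{A}. A link $\ell$ \emph{covers} the edges of the tree path $P_\ell$ between its ends, and the solutions are exactly the link sets that cover $E$. For $X\subseteq E$ let $\cov X=\{\ell\in L: P_\ell\cap X\ne\emptyset\}$, and let $\opt X$ be the least cost of covering all of $X$. A \emph{$\gamma$-bundle} is the edge set of a union of at most $\gamma$ paths of $G$. The \emph{bundle LP}, denoted $\LP$, minimizes $c^\intercal x$ over $x\in\mathbb{R}^L_{\ge0}$ subject to
\begin{align}
\sum_{\ell\in\cov e}x_\ell&\ge1 &&\text{for every edge } e,\label{eq:cut}\\
\sum_{\ell\in\cov B}c_\ell x_\ell&\ge\opt B &&\text{for every $\gamma$-bundle } B.\label{eq:bundle}
\end{align}
The incidence vector of any solution is feasible. Without~\eqref{eq:bundle} this is the \emph{cut LP}.

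The earlier proofs for bounded costs~\cite{A,N,FGKS} reduce the problem to covering a family of bundles that lie side by side in the rooted tree, so that no link meets more than two of them. Suppose that the LP spends $a$ on links meeting one bundle and $b$ on links meeting two. By~\eqref{eq:bundle}, covering each bundle separately costs at most $a+2b$. The difficulty is to find a second cover that loses less than a factor $2$ on $b$.

We label each bundle \emph{up} or \emph{down} and direct its edges accordingly. A link from an up bundle to a down bundle climbs and then descends, always in the prescribed direction. Any other link splits into two such directed paths. Fractional covers by directed paths round without loss, and a greedy labelling puts at least half of $b$ on links of the first kind. This gives a cover of cost at most $2a+\frac32b$, and the better of the two covers costs at most $\frac53(a+b)$.

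\subsection{Related Work}

The factor $2$ for WTAP is due to Frederickson and J\'aJ\'a~\cite{FJ}. The proofs closest to ours are those of Adjiashvili~\cite{A}, Nutov~\cite{N}, and Fiorini, Gro\ss, K\"onemann and Sanit\`a~\cite{FGKS}. They share the first cover described above and differ in the second, as follows (terms in $\epsilon$ are omitted, and $\mu>1$ is a parameter).

\begin{center}\small
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{lllp{7.6cm}}
\hline
Proof & Second cover & Ratio & Tools for the second cover\\
\hline
\cite{A} & $2\mu a+\frac{4\mu}{3(\mu-1)}b$ & $\delta$ & Reduction to edge cover, and the $\frac43$ integrality gap of the edge cover LP\\
\cite{N} & $\frac83a+\frac43b$ & $\frac{12}7$ & A half-integrality theorem for extreme points, and the $\frac43$-rounding theorem of Cheriyan, Jord\'an and Ravi~\cite{CJR}\\
\cite{FGKS} & $2a+b$ & $\frac32$ & Exponentially many added Chv\'atal--Gomory cuts, their separation, and the integer hull theorem for binet matrices\\
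Here & $2a+\frac32b$ & $\frac53$ & A greedy cut and one minimum-cost circulation\\
\hline
\end{tabular}
\end{center}

For unit costs the bound $2a+\frac32b$ already appears in~\cite{A}, where it is proved by a counting argument. Our ratio is weaker than that of~\cite{FGKS}, which uses a stronger LP, and Nutov's algorithm is faster than ours.

Later work goes further with more machinery. Ratios below $\frac32$ for bounded costs were obtained in~\cite{GKZ,CTZ}. For arbitrary costs, Traub and Zenklusen reached $1+\ln2+\epsilon$ and then $\frac32+\epsilon$~\cite{TZ1,TZ2}. They combine a decomposition theorem for integral solutions with a dynamic program and iterated improvement, and their guarantees are relative to the integral optimum. Cohen-Addad, Drygala, Klein and Svensson~\cite{CDKS} obtain a ratio below $1.49$ from a lifted LP. Alimi, Byrka and M\"omke~\cite{ABM} bound the gap of the cut LP by $1.86$, using a scheduling argument and a numerically certified potential function.

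Several of our ingredients are borrowed. The LP, the treatment of heavily covered edges, and the plan of comparing two covers come from~\cite{A}. The cutting rule in Lemma~\ref{lem:decomp} is essentially Nutov's~\cite{N}. We apply it without contracting edges, and $x$ stays fixed throughout. Lemma~\ref{lem:flow} is the classical integrality of network matrices, stated in terms of flows. With all edges directed away from the root it is a standard proof of the factor $2$. Total unimodularity has also been used for links that join the two branches at a node of a binary tree~\cite[Lemma~3.2]{ABM}, and in directed tree augmentation, where the orientation is part of the input~\cite{NSZ}. The greedy cut is the familiar $\frac12$-approximation for maximum cut~\cite{SG}. What we add is the choice of the orientation by a cut of the bundles, which replaces the tools in the first three rows of the table.

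\section{Preliminaries}

\paragraph{Vertical paths and arms.}
Root $G$ at any node $r$. A node is \emph{below} an edge $e$ if its path to $r$ contains $e$. An edge $f$ is below $e$, and $e$ is \emph{above} $f$, if both ends of $f$ are below $e$. In a subtree containing $r$, a \emph{leaf} is a node other than $r$ that has no child in the subtree. A path is \emph{vertical} if it is a subpath of a path starting at $r$. Cutting $P_\ell$ at its node nearest to $r$ gives at most two vertical paths, the \emph{arms} of $\ell$. A path \emph{meets} an edge set if it contains one of its edges, and a link $\ell$ meets it if $P_\ell$ does. For $y\in\mathbb{R}^L$ and $S\subseteq L$ we write $y(S)=\sum_{\ell\in S}y_\ell$.

\paragraph{Rounding along an orientation.}
We use the following textbook fact~\cite[Chapter~12]{S}. Consider a digraph whose arcs have nonnegative costs, nonnegative integral lower bounds, and no upper bounds. If it has a feasible circulation, then some minimum-cost feasible circulation is integral, and such a circulation can be found in polynomial time.

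Suppose that each edge of a set $X\subseteq E$ has been given a direction. A path of $G$ is \emph{consistent} if it can be traversed so that each of its edges in $X$ is used in the given direction. Edges outside $X$ impose no condition.

\begin{lemma}\label{lem:flow}
Let $y\in\mathbb{R}^L_{\ge0}$ satisfy $y(\cov e)\ge1$ for all $e\in X$. Suppose that for each $\ell\in\cov X$ the path $P_\ell$ is cut into $d_\ell$ consistent paths. Then one can find in polynomial time a cover of $X$ of cost at most $\sum_{\ell\in\cov X}d_\ell c_\ell y_\ell$.
\end{lemma}

\begin{proof}
Build a digraph on $V$. Each edge of $X$ becomes one arc, in its given direction, with lower bound $1$. Each other edge of $G$ becomes two opposite arcs. These arcs all have cost $0$. For each piece of each $P_\ell$, consistently traversed from $u$ to $v$, add a \emph{return arc} $(v,u)$ of cost $c_\ell$. All unspecified lower bounds are $0$.

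A piece of $P_\ell$ and its return arc form a directed cycle. Send $y_\ell$ units around each such cycle. The flow on $e\in X$ is then $y(\cov e)\ge1$, so this circulation is feasible, and its cost is $\sum_{\ell\in\cov X}d_\ell c_\ell y_\ell$. Compute an integral feasible circulation of no greater cost, and buy every link that has a return arc with positive flow. These links cost no more than the circulation.

For $e\in X$, at least one unit flows along $e$ from one component of $G-e$ to the other. It can come back only through the return arc of a piece containing $e$. Hence some bought link covers $e$.
\end{proof}

\section{Rounding the Bundle LP (Proof of Theorem~\ref{thm:main})}

Fix a feasible solution $x$ of $\LP$. Call $c_\ell x_\ell$ the \emph{weight} of the link $\ell$, and for $X\subseteq E$ put
\[
w(X)=\sum_{\ell\in\cov X}c_\ell x_\ell .
\]
Let $\lambda=4/\epsilon$. An edge $e$ is \emph{heavy} if $x(\cov e)\ge\lambda$, and \emph{light} otherwise. The heavy edges are cheap to cover and are left to the end. The first phase places the light edges in families of the following kind, and the second phase covers each family.

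\begin{definition}
A family of $\gamma$-bundles is \emph{independent} if no vertical path meets two of its members. In particular, its members are edge-disjoint.
\end{definition}

\subsection{Phase One: Cutting at Light Edges}

\begin{lemma}\label{lem:decomp}
One can find in polynomial time independent families of $\gamma$-bundles, with respective unions $X_1,\dots,X_p$, such that every light edge lies in some $X_i$ and
\[
\sum_{i=1}^p w(X_i)\le\Bigl(1+\frac{2M\lambda}{\gamma}\Bigr)c^\intercal x .
\]
\end{lemma}

\begin{proof}
We maintain the edge set $T$ of a subtree containing $r$, starting with $T=E$. For $e\in T$ let $T_e$ consist of $e$ and the edges of $T$ below it. Call $e$ \emph{big} if more than $\gamma$ leaves of $T$ are below it. If $e$ is not big then $T_e$ is a $\gamma$-bundle, since it is the union of the paths from the upper end of $e$ to these leaves.

While $T$ has a big light edge, choose such an edge $e$ with no big light edge below it, and remove the \emph{part} $Y=T_e\setminus\{e\}$ from $T$. When no big light edge remains, take $Y=T$ as the last part.

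\emph{The families.} Consider a part $Y$ and the tree $T$ at the moment $Y$ is chosen. No light edge of $Y$ is big. Take the sets $T_f$, where $f$ ranges over the light edges of $Y$ that have no light edge of $Y$ above them. These are $\gamma$-bundles, and their union $X\subseteq Y$ contains all light edges of $Y$. They are independent: if a vertical path met $T_f$ and $T_g$ with $f\neq g$, then $f$ and $g$ would both lie on the path from its lowest node to $r$, so one would be above the other.

\emph{The weight.} In a removal step, every link that meets both $Y$ and $T\setminus Y$ covers $e$. As $e$ is light and costs are at most $M$,
\begin{equation}\label{eq:step}
w(Y)+w(T\setminus Y)\le w(T)+M\lambda .
\end{equation}
The step destroys at least $\gamma+1$ leaves and creates one. So there are at most $k/\gamma$ steps, where $k$ is the number of leaves of $G$. By~\eqref{eq:cut}, the links ending at any one leaf of $G$ have total $x$-value at least $1$. Each link has two ends and costs at least $1$, so $k\le2x(L)\le2c^\intercal x$. Summing~\eqref{eq:step} over all steps gives
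\[
\sum_{i}w(X_i)\le\sum_{\text{parts }Y}w(Y)\le w(E)+M\lambda\,\frac{k}{\gamma}
\le\Bigl(1+\frac{2M\lambda}{\gamma}\Bigr)c^\intercal x. \qedhere
\]
\end{proof}

\subsection{Phase Two: Orienting Independent Bundles}

The bundle constraints are used only in the next lemma. It needs an optimal cover of each bundle, which is computed when $\LP$ is set up (Appendix~\ref{apx:lp}).

\begin{lemma}\label{lem:round}
Let $B_1,\dots,B_m$ be an independent family of $\gamma$-bundles with union $X$. One can find in polynomial time a cover of $X$ of cost at most $\frac53w(X)$.
\end{lemma}

\begin{proof}
Each arm of a link meets at most one bundle. So a link of $\cov X$ either meets exactly one bundle, or meets exactly two, one with each arm. Call the latter \emph{cross-links}. Let $b$ be the total weight of the cross-links, and let $a=w(X)-b$.

\emph{First cover.} Take an optimal cover of each bundle. By~\eqref{eq:bundle}, the total cost is at most
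\[
\sum_j\opt{B_j}\le\sum_j w(B_j)=a+2b .
\]

\emph{Second cover.} We label each bundle \emph{up} or \emph{down}, and call a cross-link \emph{good} if its two bundles have different labels. Label $B_1,\dots,B_m$ in turn. Each cross-link between $B_j$ and an earlier bundle becomes good under exactly one of the two labels for $B_j$. Choose a label that makes at least half of the weight of these links good. In the end the good links have weight at least $b/2$.

Direct the edges of up bundles towards $r$ and the edges of down bundles away from $r$. Every arm is consistent, because it meets at most one bundle. If $\ell$ is good, then the whole path $P_\ell$ is consistent: climb the arm that meets the up bundle, then descend the other arm. So Lemma~\ref{lem:flow} applies to $y=x$, with $d_\ell=1$ for good links and $d_\ell\le2$ for the others. It gives a cover of cost at most
\[
2(a+b)-\tfrac12b=2a+\tfrac32b .
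\]

The cheaper of the two covers costs at most
\[
\tfrac13(a+2b)+\tfrac23\bigl(2a+\tfrac32b\bigr)=\tfrac53(a+b)=\tfrac53w(X).\qedhere
\]
\end{proof}

\subsection{The Complete Algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Compute an optimal solution $x$ of $\LP$, as explained in Appendix~\ref{apx:lp}. To cover the heavy edges, direct them all away from $r$, cut each link into its arms, and apply Lemma~\ref{lem:flow} with $y=x/\lambda$. This costs at most $\frac2\lambda c^\intercal x$. To cover the light edges, apply Lemma~\ref{lem:round} to each family given by Lemma~\ref{lem:decomp}.

The union $S$ of these covers is a solution, found deterministically in polynomial time. Since $\lambda=4/\epsilon$ and $\gamma\ge27M/\epsilon^2$,
\[
c(S)\le\Bigl(\frac2\lambda+\frac53+\frac{10M\lambda}{3\gamma}\Bigr)c^\intercal x
\le\Bigl(\frac\epsilon2+\frac53+\frac{40\epsilon}{81}\Bigr)c^\intercal x
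\le\Bigl(\frac53+\epsilon\Bigr)c^\intercal x.\qedhere
\]
\end{proof}

\appendix

\section{Setting Up the Bundle LP}\label{apx:lp}

There are at most $n^{2\gamma}$ bundles, so for fixed $\gamma$ the program $\LP$ has polynomial size. It can therefore be solved in polynomial time once its right-hand sides are known. Algorithms for computing them appear in~\cite{A,N}. For completeness we include one, namely the usual dynamic program for set cover, restricted to connected states.

\begin{lemma}
For fixed $\gamma$, an optimal cover of a $\gamma$-bundle $B$ can be found in polynomial time.
\end{lemma}

\begin{proof}
Contract the edges outside $B$. The resulting tree has edge set $B$, and each nonempty set $P_\ell\cap B$ is a path in it. The tree is a union of at most $\gamma$ paths, so it has at most $2\gamma$ nodes of degree one. Fix a node $s$, and call the edge set of a subtree containing $s$ a \emph{state}. A state is determined by how far it extends along each path from $s$ to a node of degree one, so there are at most $n^{2\gamma}$ states.

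For every state $U$ and link $\ell$ such that $U'=U\cup(P_\ell\cap B)$ is a state, draw an arc from $U$ to $U'$ of length $c_\ell$. The links along any path from $\emptyset$ to $B$ cover $B$, and their cost is at most the length of the path.

Conversely, let $S$ be an optimal cover of $B$. For any state $U\ne B$, some edge of $B\setminus U$ is incident with the subtree of $U$, and a link of $S$ covering this edge leads to a larger state. Repeating this from $\emptyset$, we reach $B$ without using any link twice. Hence a shortest path from $\emptyset$ to $B$ has length at most $c(S)$, and it yields an optimal cover.
\end{proof}

\end{document}
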